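\documentclass[11pt,reqno]{amsart}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\N{\mathcal{N}}
\def\al{\alpha}
\def\ep{\epsilon}
\def\om{\omega}
\def\de{\delta}
\def\ka{\kappa}
\def\Ga{\Gamma}

\begin{document}

\title[A short proof of the stability of transition fronts]{A short proof of the regularity and stability of transition fronts in nonlocal ignition equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W.~Shen and Z.~Shen proved that the transition front of a nonlocal equation with time heterogeneous ignition nonlinearity is regular in space, is uniformly steep, and attracts front-like initial data exponentially fast up to a shift. This paper gives a short proof of these results. Regularity and decay of the space derivative are read off from one integral formula. Asymptotic stability is reduced to one scalar recursion for the distance between two barriers. The bound on the second derivative of the nonlinearity, assumed in the original theorems, is needed only for the Lipschitz continuity of the space derivative.
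\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider the nonlocal dispersal equation
\begin{equation}\label{main-eqn}
u_t=J\ast u-u+f(t,u),\quad (t,x)\in\R\times\R,
\end{equation}
where $\ast$ is convolution in $x$. When $f$ does not depend on $t$, its traveling waves were studied in \cite{BFRW,Ch97,Cov}, among other works. For general time dependence their role is played by transition fronts in the sense of Berestycki and Hamel \cite{BH}. In the ignition case, W.~Shen and Z.~Shen constructed such a front in \cite{SS-ex} and established its regularity, steepness and exponential stability in \cite{SS}. They went on to treat the regularity of arbitrary fronts in \cite{SS-reg} and the bistable case in \cite{SS-bi}. The stability proof in \cite{SS} follows the squeezing technique of Chen \cite{Ch97}; see \cite{Sh99,MNRR,SS-loc} for its use in heterogeneous reaction-diffusion equations.

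Our purpose is to give a simpler proof of the four main theorems of \cite{SS}. Statement numbers and comparisons below refer to the arXiv versions of \cite{SS-ex,SS}. The standing hypotheses are those of \cite{SS}.

\medskip
\noindent{\bf (H1)} {\it $J\in C^1(\R)$ is even and nonnegative, $\int_\R J=1$, $J'\in L^1(\R)$, and $\int_\R J(x)e^{\lambda x}dx<\infty$ for every $\lambda>0$.}

\medskip
\noindent{\bf (H2)} {\it $f\in C^1(\R\times[0,\infty))$, and there are $0<\theta<\tilde\theta<1$ such that:
\begin{itemize}
\item $f_{\min}(u)\le f(t,u)\le f_{\max}(u)$ on $\R\times[0,1]$, where $f_{\min}\in C^{1,\gamma}([0,1])$ and $f_{\max}\in C^{0,1}([0,1])$ vanish on $[0,\theta]\cup\{1\}$ and are positive on $(\theta,1)$, and $f_{\min}'(1)<0$;
\item $f(t,u)<0$ for $u>1$, and $f_u(t,u)\le0$ for $u\in[\tilde\theta,1]$;
\item $f_t$ is bounded on $\R\times[0,1]$, and $K:=\sup|f_u|<\infty$.
\end{itemize}}

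\medskip
\noindent We put $f(t,u)=0$ for $u<0$. The object of study is provided by the following existence theorem, which is the only earlier result on fronts that we use.

\begin{prop}[{\cite[Theorem 1.1]{SS-ex}}]\label{prop-front}
Suppose {\rm(H1)} and {\rm(H2)}. Then \eqref{main-eqn} has a solution $U:\R\times\R\to(0,1)$, strictly decreasing and uniformly Lipschitz continuous in $x$, for which there are $X\in C^1(\R)$ and positive constants $c_{\min},c_{\max},c_0,C_0$ with $c_{\min}\le\dot X\le c_{\max}$ and
\begin{equation}\label{tails}
U(t,x)\le C_0e^{-c_0(x-X(t))},\quad 1-U(t,x)\le C_0e^{c_0(x-X(t))},\quad (t,x)\in\R\times\R.
\end{equation}
\end{prop}

In \cite{SS-ex} the bounds \eqref{tails} are given on half-lines with two exponents. Since $0<U<1$, they extend to $\R$ with the smaller exponent. We fix any pair $(U,X)$ with these properties, for instance the one considered in \cite{SS}. We also fix $M_1>0$ such that, for all $t$,
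\begin{equation}\label{M1}
U(t,x)\ge\tfrac{1+\tilde\theta}{2}\ \text{ if }x\le X(t)-M_1,\qquad U(t,x)\le\tfrac\theta2\ \text{ if }x\ge X(t)+M_1.
\end{equation}

The next hypothesis enters only the last assertion of Theorem \ref{thm-reg}.

\medskip
\noindent{\bf (H3)} {\it $f$ is twice continuously differentiable in $u$, and $f_{uu}$ is bounded on $\R\times[0,1]$.}

\begin{thm}\label{thm-reg}
Suppose {\rm(H1)} and {\rm(H2)}. Then $U\in C^1(\R\times\R)$, and there are $C>0$ and $\nu\in(0,c_0)$ such that
\begin{equation}\label{decay}
|U_x(t,x)|\le Ce^{-\nu|x-X(t)|},\quad (t,x)\in\R\times\R.
\end{equation}
If {\rm(H3)} also holds, then $U_x$ is Lipschitz continuous in $x$, uniformly in $t$.
\end{thm}

\begin{thm}\label{thm-steep}
Suppose {\rm(H1)} and {\rm(H2)}. For every $M>0$,
\[
\sup\{U_x(t,x):t\in\R,\ |x-X(t)|\le M\}<0.
\]
\end{thm}

For stability, the state $1$ is required to be nondegenerate.

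\medskip
\noindent{\bf (H4)} {\it The number $\tilde\theta$ in {\rm(H2)} is such that $f_u\le-\tilde\beta$ on $\R\times[\tilde\theta,2]$ for some $\tilde\beta>0$.}

\medskip
For $\al>0$, let $\Ga=\Ga_\al$ be a smooth nonincreasing function equal to $1$ on $(-\infty,-M_1-1]$ and to $e^{-\al(x-M_1)}$ on $[M_1+1,\infty)$. For $q\in\R$, set
\[
\Phi_q(t,x)=U(t,x)+q\,\Ga(x-X(t)).
\]
We say that $(a,b,q)$, with $q>0$, \emph{traps} a solution $u$ at time $t$ if
\begin{equation}\label{trap}
\Phi_{-q}(t,x-a)\le u(t,x)\le\Phi_q(t,x-b)\quad\text{for all }x\in\R.
\end{equation}
We call $b-a$ the \emph{width} and $q$ the \emph{error} of the trap. A trap remains a trap when its error is increased.

Given $t_0\in\R$ and a uniformly continuous $u_0:\R\to[0,1]$, let $u(t,x)\in[0,1]$ be the solution of \eqref{main-eqn} with $u(t_0,\cdot)=u_0$. The front-like data are those for which, with some $\beta_0>0$,
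\begin{equation}\label{data}
\liminf_{x\to-\infty}u_0(x)>\theta,\qquad \sup_{x\in\R}e^{\beta_0(x-X(t_0))}|u_0(x)-U(t_0,x)|<\infty.
\end{equation}

\begin{thm}\label{thm-stab}
Suppose {\rm(H1)}, {\rm(H2)} and {\rm(H4)}. There is $\al_0>0$ and, for each $\al\in(0,\al_0]$, there are $\ep_0,\om,A>0$ such that the following hold for all $\ep\in(0,\ep_0]$.
\begin{itemize}
\item[\rm(1)] If $(a,b,\ep)$ traps a solution $u$ at time $s$, then $(a-d(t),b+d(t),q(t))$ traps it at every time $t\ge s$, where
\[
d(t)=\frac{A\ep}{\om}\big(1-e^{-\om(t-s)}\big),\qquad q(t)=\ep e^{-\om(t-s)}.
\]
Each of the two inequalities in \eqref{trap} propagates in this way on its own.
\item[\rm(2)] If $u_0$ satisfies \eqref{data} and $\al=\min\{\al_0,\beta_0\}$, there are $t_1\ge t_0$ and $\zeta^\pm\in\R$ such that
\[
U(t,x-\zeta^-)-\ep e^{-\om(t-t_1)}\le u(t,x)\le U(t,x-\zeta^+)+\ep e^{-\om(t-t_1)}
\]
for all $t\ge t_1$ and $x\in\R$. If $u_0(-\infty)=1$, one can take $t_1=t_0$.
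\end{itemize}
\end{thm}

The principal result is exponential convergence to a single shift of the front.

\begin{thm}\label{thm-asym}
Suppose {\rm(H1)}, {\rm(H2)} and {\rm(H4)}, and let $\beta_0>0$. There is $r=r(\beta_0)>0$ such that, whenever $t_0$ and $u_0$ satisfy \eqref{data}, there are $C>0$ and $\zeta_*\in\R$ with
\[
\sup_{x\in\R}|u(t,x)-U(t,x-\zeta_*)|\le Ce^{-r(t-t_0)},\quad t\ge t_0.
\]
\end{thm}

These statements contain Theorems 1.2--1.5 and Corollaries 4.2 and 5.3 of \cite{SS}, all of which assume (H3).

Here is the idea of the proof of Theorem \ref{thm-asym}. In a fixed time, Theorem \ref{thm-stab}(1) divides the error $q$ of a trap by four and moves each side outward by $Bq$, where $B$ is a constant. We then pull one side back by $3Bq$. Far from the interface, $U_x$ is negligible compared with $\Ga$, so it suffices to raise the error from $q/4$ to $q/2$. Near the interface, the solution is separated from one of the two barriers by a multiple of the width $\de$. This leaves enough room if $q=\ka(\de)\de$ for a suitable positive nonincreasing function $\ka$. With the error tied to the width in this way, the whole iteration is
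\begin{equation}\label{recursion}
\de_{n+1}=\big(1-B\ka(\de_n)\big)\de_n .
\end{equation}
In \cite{SS}, by contrast, the width and the error are estimated separately, by a lemma that applies the stability theorem twice, and two successive iterations are needed.

Several other ingredients of \cite{SS} also drop out. We do not use the approximating solutions from which $U$ is built. The decay of $U_x$ follows from Landau's inequality, with no comparison principle on moving half-lines. Data with $\liminf_{x\to-\infty}u_0>\theta$ are handled by an ordinary differential equation, with no appeal to the stability of bistable waves.

The following ideas are borrowed. The barriers of Section \ref{sec-stab} go back to Fife and McLeod \cite{FM}, and we take them in the weighted form of \cite{SS}; see also \cite{MNRR,SS-loc}. A lower bound of the type in Lemma \ref{lem-pos}, and the alternative between the two barriers in Lemma \ref{lem-step}, come from \cite{Ch97}; see also \cite{Sh99,SS,SS-bi}. The fact that a fixed point spends a bounded time in the reaction zone is used in \cite{SS-ex,SS}. In \cite{SS-reg} it is combined with sending the initial time to $-\infty$ to obtain $C^1$ regularity. Tying a weighted error to an oscillation by a small factor is modeled on Hairer and Mattingly's proof of Harris' theorem \cite{HM}.

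Sections \ref{sec-reg}, \ref{sec-steep}, \ref{sec-stab} and \ref{sec-asym} prove Theorems \ref{thm-reg}, \ref{thm-steep}, \ref{thm-stab} and \ref{thm-asym}, in this order. Appendix \ref{sec-app} contains the comparison principle. The letter $C$ denotes positive constants that may change from line to line.

\section{Regularity of the front}\label{sec-reg}

This section proves Theorem \ref{thm-reg}; (H1) and (H2) are in force. Put $w=J\ast U$, so that $w_x=J'\ast U$ is bounded and continuous. For $|h|\le1$ and $s\le t$, define
\begin{align*}
k_h(t,x)&=\int_0^1f_u\big(t,(1-\lambda)U(t,x)+\lambda U(t,x+h)\big)\,d\lambda,\\
E_h(s,t,x)&=\exp\int_s^t\big(k_h(\tau,x)-1\big)\,d\tau .
\end{align*}

\begin{lem}\label{lem-formula}
There is a constant $C$, independent of $h,s,t,x$, such that $E_h(s,t,x)\le Ce^{-(t-s)}$. Moreover, $U_x$ exists and
\begin{equation}\label{formula}
U_x(t,x)=\int_{-\infty}^tE_0(s,t,x)\,w_x(s,x)\,ds .
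\end{equation}
\end{lem}

\begin{proof}
We have $k_h\le K$. By \eqref{M1} and (H2), $k_h(\tau,x)\le0$ unless $|x-X(\tau)|<M_1+1$. For fixed $x$, this condition confines $\tau$ to an interval of length at most $2(M_1+1)/c_{\min}$. The bound on $E_h$ follows.

For fixed $x$, the bounded function $v(t)=U(t,x+h)-U(t,x)$ solves
\[
\dot v=(k_h-1)v+w(t,x+h)-w(t,x).
\]
Variation of constants, with the initial time sent to $-\infty$, gives
\[
v(t)=\int_{-\infty}^tE_h(s,t,x)\,[w(s,x+h)-w(s,x)]\,ds .
\]
Divide by $h$ and let $h\to0$. Dominated convergence yields \eqref{formula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-reg}]
By Lemma \ref{lem-formula}, $U_x$ is bounded and jointly continuous. Since $U_t$ is continuous by \eqref{main-eqn}, $U\in C^1(\R\times\R)$. From now on we write
\[
L=\sup|U_x|.
\]
The function $w_x=J'\ast U$ is Lipschitz continuous in $x$ with constant $\Lambda=L\|J'\|_{L^1}$. Hence
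\[
0\le w(s,x+h)\le w(s,x)+hw_x(s,x)+\tfrac12\Lambda h^2\quad\text{for all }h\in\R,
\]
which forces $w_x^2\le2\Lambda w$ (Landau's inequality). Likewise $w_x^2\le2\Lambda(1-w)$. By (H1), $w$ satisfies \eqref{tails} with a larger $C_0$. So, with $\nu=\frac12\min\{c_0,1/c_{\max}\}$,
\[
|w_x(s,x)|\le Ce^{-\nu|x-X(s)|}\le Ce^{(t-s)/2}e^{-\nu|x-X(t)|},\quad s\le t.
\]
Inserting this in \eqref{formula} gives \eqref{decay}.

Under (H3), $k_0=f_u(t,U)$ is uniformly Lipschitz continuous in $x$. The inequality $|e^P-e^Q|\le\max\{e^P,e^Q\}|P-Q|$ then gives
\[
|E_0(s,t,x)-E_0(s,t,y)|\le C(t-s)e^{-(t-s)}|x-y|.
\]
Thus the integrand in \eqref{formula} is Lipschitz continuous in $x$ with constant $C(1+t-s)e^{-(t-s)}$. Integrating in $s$ proves the last assertion.
\end{proof}

\section{Uniform steepness of the front}\label{sec-steep}

We keep the hypotheses (H1) and (H2). Theorem \ref{thm-steep} follows from two facts, both of which are used again in Section \ref{sec-asym}.

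The first is that two shifts of $U$ enclose a definite area near the interface. Let $a<b$ and $I=[X(s)+a-M_1,\,X(s)+b+M_1]$. For $\zeta\in[a,b]$, the interval $I-\zeta$ contains $[X(s)-M_1,X(s)+M_1]$, across which $U(s,\cdot)$ drops by at least $\frac12$ by \eqref{M1}. Hence
\begin{equation}\label{area}
\int_I[U(s,y-b)-U(s,y-a)]\,dy=\int_a^b\!\!\int_I|U_x(s,y-\zeta)|\,dy\,d\zeta\ge\frac{b-a}{2}.
\end{equation}
The second is that area turns into pointwise separation.

\begin{lem}\label{lem-pos}
For each $T>0$ there is a nonincreasing function $g_T:[0,\infty)\to(0,\infty)$ with the following property. Let $v$ be a super-solution minus a sub-solution of \eqref{main-eqn} on $[s,s+T]$, with $v(s,\cdot)\ge0$. Then
\[
v(s+T,x)\ge g_T(R)\int_{x-R}^{x+R}v(s,y)\,dy,\quad x\in\R,\ R\ge0.
\]
\end{lem}

\begin{proof}
By Proposition \ref{prop-cp}, $\tilde v=e^{(K+1)(t-s)}v$ is nonnegative and satisfies
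\[
\tilde v(t,\cdot)\ge v(s,\cdot)+\int_s^tJ\ast\tilde v(\tau,\cdot)\,d\tau .
\]
Iterating this inequality gives $v(s+T,\cdot)\ge G\ast v(s,\cdot)$, where
\[
G=e^{-(K+1)T}\sum_{n\ge1}\frac{T^n}{n!}J^{\ast n}.
\]
The convolution powers $J^{\ast n}$ are continuous and bounded by $\sup J<\infty$, so $G$ is continuous. Since $[J\ast J](0)=\int J^2>0$, the function $J\ast J$ is positive on some interval $(-\ell,\ell)$. Then $J^{\ast2n}$ is positive on $(-n\ell,n\ell)$, so $G>0$ everywhere. Take $g_T(R)=\min_{[-R,R]}G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-steep}]
Let $|x-X(t)|\le M$ and $0<h\le1$. Use \eqref{area} with $s=t-1$, $a=0$, $b=h$. The interval $I$ lies within distance $R=M+M_1+1+c_{\max}$ of $x$. Lemma \ref{lem-pos} therefore gives $U(t,x-h)-U(t,x)\ge g_1(R)h/2$. Letting $h\to0$, we get $U_x(t,x)\le-g_1(R)/2$.
\end{proof}

\section{Stability of the front}\label{sec-stab}

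From here on (H1), (H2) and (H4) are assumed. We begin the proof of Theorem \ref{thm-stab} by fixing the constants.

The function $\Ga$ is positive, $\log\Ga$ is Lipschitz continuous, and $\Ga(\xi)\le Ce^{-\al\xi}$ on $\R$. By dominated convergence and the evenness of $J$,
\begin{equation}\label{ratio}
\lim_{\xi\to\infty}\frac{[J\ast\Ga](\xi)}{\Ga(\xi)}=\int_\R J(y)\cosh(\al y)\,dy=1+O(\al^2)\quad(\al\to0).
\end{equation}
Choose $\al_0\in(0,\nu)$ so that this limit is less than $1+\al c_{\min}/4$ for all $\al\in(0,\al_0]$. For such $\al$, choose $M_2\ge M_1+1$ so that $J\ast\Ga-\Ga\le\frac14\al c_{\min}\Ga$ on $[M_2,\infty)$. Set
\begin{gather*}
\om=\min\Big\{\tilde\beta,\frac{\al c_{\min}}4\Big\},\qquad
A=\frac{1+\om+K}{\inf\{|U_x(t,x)|:t\in\R,\ |x-X(t)|\le M_2\}},\\
\ep_0=\min\Big\{\frac\theta2,\frac{1-\tilde\theta}2,\frac{c_{\min}}{2A}\Big\}.
\end{gather*}
The constant $A$ is finite by Theorem \ref{thm-steep}. We write $\N W=W_t-J\ast W+W-f(t,W)$.

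\begin{proof}[Proof of Theorem \ref{thm-stab}{\rm(1)}]
By Proposition \ref{prop-cp}, it suffices to show that
\begin{equation}\label{barriers}
\overline u(t,x)=\Phi_{q(t)}(t,x-b-d(t)),\qquad \underline u(t,x)=\Phi_{-q(t)}(t,x-a+d(t))
\end{equation}
are a super-solution and a sub-solution, respectively. Both have the form $W=\Phi_{p(t)}(t,x-\zeta(t))$ with $\dot p=-\om p$, $\dot\zeta=Ap$ and $0<|p|\le\ep_0$. So we must show that $\N W/p\ge0$ for either sign of $p$.

Evaluate $U$ at $(t,x-\zeta)$ and $\Ga$ at $\xi=x-\zeta-X(t)$. Since $U$ solves \eqref{main-eqn} and $U_x,\Ga'\le0$,
\[
\frac{\N W}{p}=A|U_x|+(\dot X+Ap)|\Ga'|-(J\ast\Ga-\Ga)-(\om+k)\Ga ,
\]
where $k$ is the mean of $f_u(t,\cdot)$ between $U$ and $U+p\Ga$. Note that $\dot X+Ap\ge c_{\min}/2$.
\begin{itemize}
\item If $\xi\le-M_2$, then $J\ast\Ga\le1=\Ga$, and $k\le-\tilde\beta$ by \eqref{M1} and (H4). So $\N W/p\ge\tilde\beta-\om\ge0$.
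\item If $\xi\ge M_2$, then $|\Ga'|=\al\Ga$, and $k=0$ by \eqref{M1}. So $\N W/p\ge(\frac12\al c_{\min}-\frac14\al c_{\min}-\om)\Ga\ge0$.
\item If $|\xi|\le M_2$, then $\N W/p\ge A|U_x|-1-\om-K\ge0$.\qedhere
\end{itemize}
\end{proof}

Next we show that front-like data enter a trap.

\begin{lem}\label{lem-init}
Let $u_0$ satisfy \eqref{data}, $\al=\min\{\al_0,\beta_0\}$ and $\ep\in(0,\ep_0]$. Then some $(a,b,\ep)$ with $a<b$ traps $u$ at some time $t_1\ge t_0$. If $u_0(-\infty)=1$, one can take $t_1=t_0$.
\end{lem}

\begin{proof}
Since $\al<c_0$, \eqref{tails} gives $M_3$, independent of $t$, such that
\[
\Phi_\ep(t,x)\ge1\ \text{ if }x\le X(t)-M_3,\qquad \Phi_{-\ep}(t,x)\le0\ \text{ if }x\ge X(t)+M_3.
\]
By \eqref{tails} and \eqref{data}, $u_0(x)\le\min\{1,Ce^{-\al x}\}$ on $\R$. On the other hand, $\Phi_\ep(t_0,x)\ge C^{-1}e^{-\al x}$ for $x\ge X(t_0)-M_3$. Hence $u_0\le\Phi_\ep(t_0,\cdot-b)$ for large $b$. By Theorem \ref{thm-stab}(1), an upper bound of this form holds at every later time, with $b$ depending on the time.

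For $x\le X(t)+M_3$ we have $\Phi_{-\ep}(t,x)\le1-\ep\Ga(M_3)$. So $\Phi_{-\ep}(t_1,\cdot-a)\le u(t_1,\cdot)$ for all sufficiently negative $a$, provided that
\begin{equation}\label{left}
\liminf_{x\to-\infty}u(t_1,x)>1-\ep\Ga(M_3).
\end{equation}
If $u_0(-\infty)=1$, this holds with $t_1=t_0$.

In general, let $y$ solve $\dot y=f(t,y)$ with $\theta<y(t_0)<\liminf_{x\to-\infty}u_0(x)$. Since $f\ge f_{\min}>0$ for $u\in(\theta,1)$, we have $y(t)\to1$. By \eqref{ratio}, $J\ast\Ga\le\mu\Ga$ on $\R$ for some $\mu>0$. The function $z=Ce^{(\mu+K)(t-t_0)}\Ga(-x)$ therefore satisfies
\[
\N(y-z)\le Kz-(\mu+K)z+J\ast z-z\le0,
\]
and $y-z\le u_0$ at time $t_0$ if $C$ is large. By comparison, $\liminf_{x\to-\infty}u(t,x)\ge y(t)$ for all $t\ge t_0$. Thus \eqref{left} holds for large $t_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-stab}{\rm(2)}]
Apply part (1) to the trap of Lemma \ref{lem-init}. Since $\Ga\le1$ and $U$ is decreasing in $x$, we may take $\zeta^-=a-A\ep/\om$ and $\zeta^+=b+A\ep/\om$.
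\end{proof}

\section{Asymptotic stability of the front}\label{sec-asym}

To prove Theorem \ref{thm-asym}, fix $\al=\min\{\al_0,\beta_0\}$ and put
\[
T=\frac{\ln4}{\om},\qquad B=\frac{3A}{4\om}.
\]
By Theorem \ref{thm-stab}(1), a trap $(a,b,q)$ at time $s$ with $q\le\ep_0$ becomes the trap $(a-Bq,b+Bq,q/4)$ at time $s+T$. The first lemma says that, away from the interface, doubling this error pays for an inward shift of $3Bq$.

\begin{lem}\label{lem-exchange}
There are $q_*\in(0,\ep_0]$ with $3Bq_*\le1$, and $M>0$, such that for all $q\in(0,q_*]$ and all $(t,x)$, both
\[
\Phi_{q/4}(t,x)-\Phi_{q/2}(t,x+3Bq)\quad\text{and}\quad\Phi_{-q/2}(t,x-3Bq)-\Phi_{-q/4}(t,x)
\]
are at most $3BLq\,\mathbf 1_{\{|x-X(t)|\le M\}}$.
\end{lem}

\begin{proof}
Since $\log\Ga$ is Lipschitz continuous, we can take $q_*$ so small that $\Ga(\xi+h)\ge\frac34\Ga(\xi)$ for all $\xi\in\R$ and $|h|\le3Bq_*$. Then each of the two differences is at most
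\[
q\Big(3B\sup_{|h|\le1}|U_x(t,x+h)|-\tfrac18\Ga(x-X(t))\Big).
\]
This never exceeds $3BLq$. By \eqref{decay} and $\al<\nu$, it is negative when $|x-X(t)|$ exceeds a constant $M$ independent of $t$ and $q$.
\end{proof}

With $R=M+M_1+1+c_{\max}T$ and $g_T$ from Lemma \ref{lem-pos}, define
\[
\ka(\de)=\min\Big\{\frac{q_*}{1+\de},\ \frac1{2B},\ \frac{g_T(\de+R)}{12BL}\Big\},\quad\de\ge0.
\]
This function is positive and nonincreasing, and it does not depend on $t_0$ or $u_0$.

\begin{lem}\label{lem-step}
Suppose that $(a,b,q)$ traps $u$ at time $s$, where $\de=b-a>0$ and $q=\ka(\de)\de$. Then one of
\[
(a-Bq,\ b-2Bq,\ q/2),\qquad(a+2Bq,\ b+Bq,\ q/2)
\]
traps $u$ at time $s+T$. In either case the new width is $\de-Bq$.
\end{lem}

\begin{proof}
Note that $q\le q_*$. Let $\underline u\le u\le\overline u$ be the barriers \eqref{barriers} with $\ep=q$. At time $s$, the sum of the nonnegative functions $\overline u-u$ and $u-\underline u$ is at least $U(s,\cdot-b)-U(s,\cdot-a)$. By \eqref{area}, one of them has integral at least $\de/4$ over $I=[X(s)+a-M_1,X(s)+b+M_1]$.

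Suppose it is $\overline u-u$, and put $x'=x-b-Bq$. If $|x'-X(s+T)|\le M$, then $I$ lies within distance $\de+R$ of $x$. For such $x$, Lemma \ref{lem-pos} gives
\[
(\overline u-u)(s+T,x)\ge g_T(\de+R)\,\de/4\ge3BLq.
\]
Since $u\le\overline u$ everywhere, Lemma \ref{lem-exchange} yields, for every $x\in\R$,
\[
u(s+T,x)\le\Phi_{q/4}(s+T,x')-3BLq\,\mathbf 1_{\{|x'-X(s+T)|\le M\}}\le\Phi_{q/2}(s+T,x'+3Bq).
\]
Together with $u\ge\underline u$, this gives the first trap.

If it is $u-\underline u$, put $x'=x-a+Bq$. The same steps give
\[
u(s+T,x)\ge\Phi_{-q/4}(s+T,x')+3BLq\,\mathbf 1_{\{|x'-X(s+T)|\le M\}}\ge\Phi_{-q/2}(s+T,x'-3Bq).
\]
Together with $u\le\overline u$, this gives the second trap.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-asym}]
By Lemma \ref{lem-init} and Theorem \ref{thm-stab}(1), $u$ is trapped at all large times, with an error that tends to $0$ and a width that stays in a compact subset of $(0,\infty)$. On that set $\ka(\de)\de$ has a positive lower bound. So at some time $s_0\ge t_0$, after increasing the error, we have a trap $(a_0,a_0+\de_0,\ka(\de_0)\de_0)$ with $\de_0>0$.

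Define $\de_n$ by \eqref{recursion}, and put $q_n=\ka(\de_n)\de_n$ and $s_n=s_0+nT$. Since $B\ka\le\frac12$, we have $\de_n/2\le\de_{n+1}\le\de_n$. As $\ka$ is nonincreasing, it follows that $q_n/2\le q_{n+1}$. By Lemma \ref{lem-step} and induction, there are traps $(a_n,a_n+\de_n,q_n)$ at the times $s_n$, with
\[
|a_{n+1}-a_n|\le2Bq_n\le\de_n .
\]

We have $\de_{n+1}/\de_n\le1-B\ka(\de_0)<1$, so $\de_n\le1$ for large $n$. From then on,
\[
\de_{n+1}/\de_n\le\rho:=1-B\ka(1)\in[\tfrac12,1).
\]
Hence $\de_n\le C\rho^n$ for all $n$, and $a_n$ converges to some $\zeta_*$ with $|a_n-\zeta_*|\le C\rho^n$.

For $t\in[s_n,s_{n+1}]$, apply Theorem \ref{thm-stab}(1) from time $s_n$. Since $d(t)\le Bq_n\le\de_n$, we get
\[
\sup_{x\in\R}|u(t,x)-U(t,x-\zeta_*)|\le L\big(|a_n-\zeta_*|+2\de_n\big)+q_n\le C\rho^n .
\]
For $t\in[t_0,s_0]$ the left side is at most $1$. The theorem follows with $r=T^{-1}\ln(1/\rho)$, which depends on $\beta_0$ but not on $t_0$ or $u_0$.
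\end{proof}

\appendix

\section{Comparison principle}\label{sec-app}

A super-solution of \eqref{main-eqn} is a continuous function $W$, bounded on bounded time intervals, such that $W_t$ is continuous and $W_t\ge J\ast W-W+f(t,W)$. Sub-solutions satisfy the reverse inequality. The following fact is standard.

\begin{prop}\label{prop-cp}
Let $v$ be a super-solution minus a sub-solution on $[s,s+T]$, with $v(s,\cdot)\ge0$. Then $\tilde v=e^{(K+1)(t-s)}v$ satisfies $\tilde v\ge0$ and $\tilde v_t\ge J\ast\tilde v$.
\end{prop}

\begin{proof}
Since $f$ is $K$-Lipschitz in $u$, we have $\tilde v_t\ge J\ast\tilde v+c\,\tilde v$ for some function $c(t,x)\in[0,2K]$. Thus the bounded function $m(t)=\sup_x\max\{-\tilde v(t,x),0\}$ satisfies $m(t)\le(1+2K)\int_s^tm(\tau)\,d\tau$. Gronwall's inequality gives $m=0$, and both assertions follow.
\end{proof}

\end{document}
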